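\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cI{{\mathcal I}}
\def\cO{{\mathcal O}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\ord{\operatorname{ord}}

\title{Hilbert's tenth problem for Campana curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Campana fibration over a complex curve with Fano general fiber is now known to have a Campana section. We prove that outside the Fano range the existence of a Campana section is algorithmically undecidable. This happens already in Kodaira dimension zero, and also for normal crossings boundaries on projective space. In the absolute setting, no algorithm decides whether a smooth hypersurface in $\bP^n$ admits a rational curve which meets it properly and nowhere transversally. The results hold in a fixed dimension and for every fixed multiplicity. The main tool is a universality theorem for Campana curves on projective space.
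\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The first question to ask about a variety over the function field of a complex curve is whether it has a rational point. For rationally connected varieties the answer is always yes \cite{GHS03}. Whether an algorithm can answer the question in general is Hilbert's tenth problem for this field, and it is open even for $\bC(t)$.

Chen, Lehmann and Tanimoto \cite{CLT24} developed the corresponding theory for Campana points. They proved existence and weak approximation theorems for Campana sections under a hypothesis on the general fiber, which Chen and Tseng \cite{CT26} have since verified for all Fano orbifolds. So Fano orbifold fibrations always have Campana sections, and one would like a criterion that applies beyond them. We show that no effective criterion exists: Hilbert's tenth problem for Campana points over $\bC(t)$ has a negative answer.

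\subsection{Campana curves}

We work over $\bC$ and fix an integer $m\geq 2$. A \emph{rational curve} on a scheme $V$ is a non-constant morphism $f\colon\bP^1\to V$.

\begin{defi}
Let $D$ be an effective Cartier divisor on $V$. A rational curve $f$ is \emph{Campana for $D$} if $f(\bP^1)\not\subset D$ and every point of $f^*D$ has multiplicity at least $m$. It is \emph{Darmon for $D$} if moreover all these multiplicities are divisible by $m$.
\end{defi}

For a strict normal crossings (SNC) divisor $\Delta=\sum_i\Delta_i$ on a smooth projective variety $X$ we write
\[
\Delta_\epsilon=\left(1-\frac1m\right)\Delta .
\]
A Campana (resp.\ Darmon) rational curve on the klt orbifold $(X,\Delta_\epsilon)$ is a rational curve which is Campana (resp.\ Darmon) for every $\Delta_i$. As in \cite{CLT24}, a \emph{klt Campana fibration} over $\bP^1$ is such an orbifold $(\cX,\Delta_\epsilon)$ with a flat morphism $\cX\to\bP^1$ with connected fibers, such that $\Delta$ is also flat over $\bP^1$. A Campana section is a section which is a Campana rational curve. Curves and sections are always taken over $\bC$, even when the orbifold is defined over $\bQ$.

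\subsection{Main results}

Our first theorem concerns sections.

\begin{theo}\label{theo:sections}
There is no algorithm which decides whether a klt Campana fibration $(\cX,\Delta_\epsilon)\to\bP^1$ defined over $\bQ$ has a Campana section. This remains true within each of the following classes.
\begin{enumerate}
\item The divisor $\Delta$ is smooth, the generic fiber $\cX_\eta$ is birational to an abelian variety of dimension $13$, and $K_{\cX_\eta}+\Delta_{\epsilon,\eta}$ has Iitaka dimension $0$.
\item The fibration is the projection $\bP^n\times\bP^1\to\bP^1$, for any fixed $n\geq405$.
\end{enumerate}
\end{theo}

By (1), undecidability begins with the first non-negative Kodaira dimension. By (2), it can come entirely from the boundary. The next theorem shows that it persists for constant orbifolds, where no integral model has to be chosen. Fix complex numbers $a_1,a_2,\ldots$ which are algebraically independent over $\bQ$.

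\begin{theo}\label{theo:curves}
Fix $n\geq405$. There is no algorithm which decides whether $(\bP^n,\Delta_\epsilon)$ has a Campana rational curve. This remains true within each of the following classes.
\begin{enumerate}
\item $\Delta$ is an SNC divisor defined over $\bQ$.
\item $\Delta$ is a smooth hypersurface with coefficients in $\bQ[a_1,a_2,\ldots]$.
\end{enumerate}
\end{theo}

Both theorems also hold with ``Darmon'' in place of ``Campana'', by the same constructions. For $m=2$, part (2) takes an elementary form. Given a nonsingular form $F$, one cannot decide whether there are binary forms $x_0,\ldots,x_n$, of the same positive degree and without a common factor, such that $F(x_0,\ldots,x_n)$ is a non-zero square.

The existence of a Campana curve of a given degree can be decided by elimination theory. Hence we obtain the following consequence.

\begin{coro}
Fix $n\geq405$. Among the SNC divisors $\Delta\subset\bP^n$ over $\bQ$ for which a Campana rational curve exists, the least degree of such a curve is not bounded by any computable function of $\Delta$.
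\end{coro}

The statements about SNC boundaries on projective space rest on the following universality theorem. It transfers a Campana condition for an arbitrary divisor on an arbitrary variety to $\bP^n$, without creating new curves.

\begin{theo}\label{theo:universal}
Let $V$ be a projective variety over $\bQ$ whose Zariski tangent spaces have dimension at most $v$, where $v\geq1$. Let $D$ be an effective Cartier divisor on $V$ over $\bQ$, and let $n\geq4v+1$. Then one can construct over $\bQ$ an SNC divisor $\Delta\subset\bP^n$ and closed embeddings $\iota_0,\ldots,\iota_v\colon V\to\bP^n$ with the following properties.
\begin{enumerate}
\item Every Campana rational curve on $(\bP^n,\Delta_\epsilon)$ has the form $\iota_\nu\circ f$, where $f$ is Campana for $D$.
\item If $f$ is Campana (resp.\ Darmon) for $D$, then $\iota_\nu\circ f$ is a Campana (resp.\ Darmon) curve on $(\bP^n,\Delta_\epsilon)$ for some $\nu$.
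\end{enumerate}
If a morphism $t\colon V\to\bP^1$ over $\bQ$ is given, the same holds with $\bP^n\times\bP^1$ in place of $\bP^n$, with the $\iota_\nu$ morphisms over $\bP^1$ and with $\Delta$ flat over $\bP^1$.
\end{theo}

\begin{rema}
We do not settle Hilbert's tenth problem for $\bC(t)$ itself, which is the case $\Delta=\emptyset$. If $m$ divides $\deg F$, Darmon curves for $\{F=0\}$ lift to the cyclic cover $y^m=F$. Our hypersurfaces have degree $1$ modulo $m$, so no such cover is available. We also do not know whether Theorem~\ref{theo:curves}(2) holds with rational coefficients.
\end{rema}

\subsection{Related works}

\subsubsection*{Existence of Campana curves}
Lehmann and Tanimoto \cite{LT26} produced free Campana curves of possibly higher genus on Fano orbifolds. Chen and Tseng \cite{CT26} proved that klt weak Fano orbifolds are Campana rationally connected, and Xu \cite{Xu26} constructed free rational curves in the smooth locus of a klt Fano variety. For weak approximation on rationally connected fibrations see \cite{HT06} and the recent papers \cite{Liu26,Wu26}. None of these results is used in our proofs.

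\subsubsection*{Hilbert's tenth problem over function fields}
Denef \cite{Den78} proved undecidability over $\mathbb R(t)$, and Kim and Roush \cite{KR92} proved it over $\bC(t_1,t_2)$. Denef's argument applies to $\bC(t)$ as soon as one may impose conditions on the order of vanishing at a place; see \cite{Daa25}. This is the closest predecessor of Theorem~\ref{theo:sections}(1). Lemma~\ref{lemm:denef} is due to Denef, and what we add in Section~\ref{sec:zero} is a way to impose his local condition through a smooth horizontal boundary. Koll\'ar \cite{Kol08} gave evidence that Diophantine subsets of $\bC(t)$ are very restricted. Poonen \cite{Poo11} encoded Diophantine equations in tangent directions on a power of an elliptic curve, and we use the same idea in Section~\ref{sec:kummer}. De Rasis \cite{DeR25} studied the definability of Campana points in function fields over number fields.

\subsubsection*{Degeneracy of orbifold curves}
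We need two results which force Campana curves into a prescribed subvariety. Lemma~\ref{lemm:buchi} is a variant of the function field results on B\"uchi's problem \cite{Voj00,Pas11}. Lemma~\ref{lemm:generic} adapts the variational method of Clemens \cite{Cle86}, whose logarithmic form appears in \cite{Che04,PR07}, to hypersurfaces with a prescribed restriction to a subvariety. We also use the rigidity of rational curves on Kummer varieties, which goes back to Pirola \cite{Pir89}.

\subsection{The plan of the paper}
Section~\ref{sec:zero} proves Theorem~\ref{theo:sections}(1). Section~\ref{sec:kummer} encodes a Diophantine equation in the set of all Campana rational curves on a blow-up of a Kummer variety. Section~\ref{sec:universal} proves Theorem~\ref{theo:universal} and deduces Theorems~\ref{theo:sections}(2) and~\ref{theo:curves}(1). Section~\ref{sec:smooth} treats smooth boundaries.

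\section{Campana sections in Kodaira dimension zero}\label{sec:zero}

All our undecidability results are reductions from the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat70}, in the following form.

\begin{theo}[\cite{Sun21}]\label{theo:dprm}
There is no algorithm which decides whether a polynomial in $\bZ[c_1,\ldots,c_{11}]$ has a zero in $\bZ^{11}$.
\end{theo}

From now on $P\in\bZ[c_1,\ldots,c_r]$ is a polynomial with $r\geq1$. Every construction below can be carried out by an algorithm with input $P$. Finite quotients, blow-ups, spaces of sections and bounds for Serre vanishing are computable with Gr\"obner bases, and resolution of singularities is algorithmic \cite{BM97}. When we make a general choice in a $\bQ$-vector space, the required properties can be tested by elimination, so a search through the rational points terminates.

\subsection{Two elliptic curves over $\bC(t)$}

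Put $g(x)=x^3+x+1$ and let $E$ be the elliptic curve $y^2=g(x)$. Its $j$-invariant $6912/31$ is not an integer, so $\operatorname{End}(E)=\bZ$. Let $\cE_\eta$ be the twist $g(t)Y^2=g(X)$ over $\bQ(t)$, and consider the rational function
\[
u=\frac{X}{2tY}\circ[2]
\]
on $\cE_\eta$. Write $\tau=1/t$.

\begin{lemm}[Denef]\label{lemm:denef}
For every $Q\in\cE_\eta(\bC(t))$ the function $u$ is regular at $Q$, and $u(Q)\in\bC(t)$ is regular at $\tau=0$. As $Q$ varies, the values $u(Q)|_{\tau=0}$ are exactly the integers.
\end{lemm}

\begin{proof}
A point $(X,Y)$ defines the morphism $E\to E$, $(x,y)\mapsto(X(x),yY(x))$. This identifies $\cE_\eta(\bC(t))$ with the group of morphisms $E\to E$ commuting with $-1$. These are the maps $[k]+z$ with $k\in\bZ$ and $z\in E[2]$. If $Q$ corresponds to $[k]+z$, then $2Q$ corresponds to $[2k]$.

If $k=0$ then $u(Q)=0$, since $X/Y$ vanishes at the origin. Otherwise, let $\zeta=x/y$ be the local parameter at the origin of $E$. Under the substitution $t=x$ we have $u(Q)=(\zeta\circ[2k])/(2\zeta)$, which takes the value $k$ at the origin.
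\end{proof}

Let $\cF\to\bP^1$ be the minimal elliptic surface with equation $y^2=x^3+\tau$, with zero section $O$, and put $w=x/y$. Let $\Gamma\subset\cF$ be the closure of the locus $w=\tau^m$ in the generic fiber.

\begin{lemm}\label{lemm:rigid}
The only section of $\cF\to\bP^1$ is $O$, and $\Gamma$ meets $O$ only over $\tau=0$.
\end{lemm}

\begin{proof}
Suppose $x,y\in\bC(\tau)$ satisfy $y^2=x^3+\tau$, and put $\tau=s^6$. Then $(x/s^2,y/s^3)$ is a map from $\bP^1$ to the elliptic curve $y^2=x^3+1$, so it is constant. Since $x,y\in\bC(s^6)$, this forces $x=y=0$, which is absurd.

Along $O$, the functions $(\tau,w)$ give local coordinates over $\tau\neq\infty$, and $(\tau^{-1},\tau w)$ give local coordinates over $\tau=\infty$. In the first chart $\Gamma$ is $w=\tau^m$. In the second it satisfies $(\tau^{-1})^{m+1}(\tau w)=1$, so it misses $O$.
\end{proof}

\subsection{The fibration}

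\begin{prop}\label{prop:zero}
One can construct a klt Campana fibration $(\cX,\Delta_\epsilon)\to\bP^1$ over $\bQ$, with $\Delta$ smooth, and a birational morphism from $\cX_\eta$ to an abelian variety of dimension $r+2$ which contracts $\Delta_\eta$, such that the following are equivalent:
\begin{enumerate}
\item $P$ has a zero in $\bZ^r$;
\item there is a Darmon section;
\item there is a Campana section.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a smooth projective model $\cE\to\bP^1$ of $\cE_\eta$ on which $u$ is a morphism to $\bP^1$. Let $\cY$ be the fiber product over $\bP^1$ of $r$ copies of $\cE$ and two copies of $\cF$. Denote by $u_1,\ldots,u_r,w_1,w_2$ the pullbacks of $u$ and $w$. Let $Z\subset\cY$ be the closure of the locus in the generic fiber where these functions are finite and
\begin{equation}\label{eq:Z}
w_1=\tau^m,\qquad w_2=\tau^{m-1}P(u_1,\ldots,u_r).
\end{equation}
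Every component of $Z$ has codimension $2$ and dominates $\bP^1$.

By Lemma~\ref{lemm:rigid}, every section of $\cY$ has the form $s=(Q_1,\ldots,Q_r,O,O)$ and is disjoint from $Z$ away from $\tau=0$. A section of a smooth surface avoids the critical points of the fibration. Hence $s$ lies in the locus where $\cY\to\bP^1$ is smooth.

By Lemma~\ref{lemm:denef}, the $u_i$ are regular at the point of $s$ over $\tau=0$, and their values there form a vector $k\in\bZ^r$. Every $k\in\bZ^r$ occurs in this way. Near this point \eqref{eq:Z} defines a subvariety which is smooth over $\bP^1$, and which therefore equals $Z$. Since $w_1=w_2=0$ on $s$, the ideal of $Z$ has order
\begin{equation}\label{eq:order}
\min\bigl\{m,\ m-1+\ord_{\tau=0}P(u(Q_1),\ldots,u(Q_r))\bigr\}
=\begin{cases} m&\text{if }P(k)=0,\\ m-1&\text{if }P(k)\neq0\end{cases}
\end{equation}
along $s$ at $\tau=0$.

Choose a resolution of $\cY$ on which the strict transform of $Z$ is smooth, and which is an isomorphism outside the singular loci of $\cY$ and $Z$. It is an isomorphism near every section. Let $\cX$ be its blow-up along the strict transform of $Z$, and let $\Delta$ be the exceptional divisor of this last blow-up. Then $\Delta$ is smooth and is flat over $\bP^1$.

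The sections of $\cX$ are the strict transforms of those of $\cY$. Each meets $\Delta$ at exactly one point, with the multiplicity \eqref{eq:order}. Since $0<m-1<m$, the three conditions are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:sections}(1)]
Apply Proposition~\ref{prop:zero} with $r=11$. The divisor $K_{\cX_\eta}+\Delta_{\epsilon,\eta}$ is effective and exceptional over an abelian variety, so its Iitaka dimension is $0$. The claim follows from Theorem~\ref{theo:dprm}.
\end{proof}

\section{Campana curves on a Kummer variety}\label{sec:kummer}

The previous construction controls sections but not multisections, because a condition over one point of the base can be met by ramifying there. We now impose conditions over many points. The Riemann--Hurwitz formula then limits what ramification can achieve.

\subsection{The set-up}

Let $Y=E^{r+1}/\{\pm1\}$ and define $t\colon Y\to\bP^1$ by $t(z_0,\ldots,z_r)=x(z_0)$. We also write $t$ for its composition with any morphism to $Y$. Choose an odd integer $\ell>0$ with $\ell^2\geq4r+18$, and consider the reduced divisors
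\[
\Sigma=x(E[\ell]\setminus\{0\}),\qquad \Theta=x(E[2])
\]
on $\bP^1$. They are disjoint, of degrees $(\ell^2-1)/2$ and $4$.

Let $T\subset Y$ be the image of $(E[\ell]\setminus\{0\})\times E[\ell]^r$. It is a finite set of smooth points. Let $\widetilde Y\to Y$ be the blow-up along $T$. The tangent space at a point of $T$ is identified with $\operatorname{Lie}(E)^{r+1}$ up to sign, so the exceptional divisor is $T\times\bP^r$, with natural homogeneous coordinates $\lambda_0,\ldots,\lambda_r$.

For $q=(q_1,\ldots,q_r)\in E^r$ write $x(q_i)=\alpha_i/\beta_i$ in homogeneous coordinates. Let $P^h$ be the homogenization of $P$ with respect to $\lambda_0$. Let $W\subset T\times\bP^r\times E^r$ be the closed subscheme given by
\begin{equation}\label{eq:W}
\lambda_0\alpha_i=\lambda_i\beta_i\quad(1\leq i\leq r),\qquad P^h(\lambda_0,\ldots,\lambda_r)=0 .
\end{equation}
Define $V_P$ to be the blow-up of $\widetilde Y\times E^r$ along $W$, with exceptional Cartier divisor $\mathsf E$, and put
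\[
D_P=t^*\Sigma+(m-1)\mathsf E+m\,t^*\Theta .
\]
The pair $(V_P,D_P)$ is defined over $\bQ$, and the support of $D_P$ is $t^{-1}(\Sigma\cup\Theta)$.

The tangent spaces of $\widetilde Y$ have dimension at most $\binom{r+2}2$. The ideal of $W$ in $\widetilde Y\times E^r$ is locally generated by $r+2$ elements. Hence the tangent spaces of $V_P$ have dimension at most
\begin{equation}\label{eq:v}
v=\binom{r+2}2+2r+1,
\end{equation}
which equals $101$ for $r=11$.

\subsection{Rational curves on $V_P$}

\begin{prop}\label{prop:kummer}
The pair $(V_P,D_P)$ has the following properties.
\begin{enumerate}
\item If $P$ has a zero in $\bZ^r$, then $t\colon V_P\to\bP^1$ has a section, defined over $\overline\bQ$, which is Darmon for $D_P$.
\item Let $f$ be a rational curve on $V_P$ not contained in $D_P$. Let $\Sigma'\subset\Sigma$ omit at most $r$ points, and suppose that $f^*D_P$ has no point of multiplicity $1$ over $\Sigma'$. Then $P$ has a zero in $\bZ^r$.
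\item The image of any rational curve on $V_P$ not contained in $D_P$ is defined over an algebraically closed field of transcendence degree at most $r$ over $\bQ$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $P(k)=0$ with $k\in\bZ^r$, and choose $q_i\in E(\overline\bQ)$ with $x(q_i)=k_i$. The map $z\mapsto(z,k_1z,\ldots,k_rz)$ descends to a section of $Y\to\bP^1$. Together with the constant $q$ it lifts to a section of $\widetilde Y\times E^r$, and then to a section $f$ of $V_P$.

Over each point of $\Sigma$ the section passes through $T$ with tangent direction $[1:k_1:\cdots:k_r]$, so it meets $W$. The ideal of $W$ contains a local equation of $t^*\Sigma$, so the intersection has multiplicity exactly $1$. Thus $f^*\mathsf E=\Sigma$ and $f^*D_P=m(\Sigma+\Theta)$.

(2) The fibers of $t$ outside $D_P$ are isomorphic to $E^{2r}$ and contain no rational curves. So $t\circ f$ has some degree $e\geq1$. The $E^r$-component of $f$ is a constant $q$.

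\smallskip\noindent
{\bf Step 1. A hyperelliptic curve.}
Let $C$ be the normalized pullback of $x\colon E\to\bP^1$ along $t\circ f$. It is connected, since every map $\bP^1\to E$ is constant. It is a double cover of $\bP^1$ branched at no more than $4e$ points, so
\[
\deg K_C\leq4e-4 .
\]
Away from $\Theta$ we have $E^{r+1}=Y\times_{\bP^1}E$. Hence $f$ induces a morphism
\[
\varphi=(\varphi_0,\ldots,\varphi_r)\colon C\to E^{r+1},\qquad \deg\varphi_0=e .
\]

\smallskip\noindent
{\bf Step 2. Unramified points.}
Let $S\subset C$ be the preimage of the set of points over $\Sigma'$ at which $t\circ f$ is unramified. By Riemann--Hurwitz, the ramification indices greater than $1$ of $t\circ f$ add up to at most $2(2e-2)$. The cover $C\to\bP^1$ is \'etale over $\Sigma$. Therefore
\begin{equation}\label{eq:S}
|S|\geq2\bigl(|\Sigma'|e-4e+4\bigr)>(\ell^2-2r-9)e\geq\frac{\ell^2e}2>4e .
\end{equation}

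Let $p\in S$. At the image of $p$ in $\bP^1$, the divisor $f^*t^*\Sigma$ has multiplicity $1$. By hypothesis $f$ must meet $\mathsf E$ there. Consequently $\varphi(p)\in E[\ell]^{r+1}$, and the tangent direction $\lambda$ of $\varphi$ at $p$ satisfies \eqref{eq:W}. As $\varphi_0$ is \'etale at $p$, we have $\lambda_0\neq0$.

It follows that the constants $k_i=x(q_i)$ are finite and that $P(k)=0$. If $\omega$ is a non-zero invariant form on $E$, it also follows that $\varphi_i^*\omega-k_i\varphi_0^*\omega$ vanishes at every point of $S$. Since $|S|>\deg K_C$, we get
\begin{equation}\label{eq:forms}
\varphi_i^*\omega=k_i\,\varphi_0^*\omega .
\end{equation}

\smallskip\noindent
{\bf Step 3. Integrality.}
Taking periods in \eqref{eq:forms}, we see that $k_i$ maps a finite index subgroup of the period lattice of $E$ into the period lattice. Since $\operatorname{End}(E)=\bZ$, we can write $k_i=a/b$ with $a,b$ coprime integers and $b>0$.

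Put $\psi_j=\ell\varphi_j$. The map $b\psi_i-a\psi_0$ is constant by \eqref{eq:forms} and vanishes on $S$, so it is zero. Choose integers with $a'a+b'b=1$ and put $\chi=a'\psi_i+b'\psi_0$. Then $b\chi=\psi_0$, so $\deg\chi=\ell^2e/b^2$. But $\chi$ vanishes on $S$, so \eqref{eq:S} gives $b^2<2$. Hence $k\in\bZ^r$.

\smallskip
(3) The image is the strict transform of $R\times\{q\}$, where $q\in E^r$ and $R\subset Y$ is a rational curve dominating $\bP^1$. It suffices to show that $R$ is defined over $\overline\bQ$. If not, spreading out $R$ gives a ruled surface with a generically finite rational map to $Y$ whose image meets the smooth locus.

Blow up $E^{r+1}$ at its $2$-torsion points. The involution then fixes only smooth divisors, so the quotient is a resolution of $Y$ and invariant holomorphic forms descend to it. All holomorphic $2$-forms on $E^{r+1}$ are invariant, and they generate $\Omega^2$ on the smooth locus of $Y$. One of them therefore pulls back to a non-zero holomorphic $2$-form on a smooth projective model of the ruled surface. This is impossible.
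\end{proof}

\section{Universality of projective space}\label{sec:universal}

In this section we prove Theorem~\ref{theo:universal}. The boundary will have two parts. One reproduces the Campana condition for $D$ on $V$. The other rules out Campana curves outside $V$, and on $V$ it restricts to $m$ times a divisor.

\subsection{Powerful values of polynomials}

\begin{lemm}\label{lemm:buchi}
Let $A_0,\ldots,A_N$ be binary forms of degree $e\geq1$ with no common zero, and put $\Phi(c)=\sum_jA_jc^j$. Suppose that at some point of $\bP^1$ the polynomial $\Phi(c)$ has $N$ distinct roots. Then there are fewer than $4N$ values $\lambda\in\bC$ for which $\Phi(\lambda)$ is a non-zero binary form without simple zeros.
\end{lemm}

\begin{proof}
We may assume $e\geq2$. We claim that $\Phi$ is squarefree as a binary form over $\bC(c)$. By Gauss's lemma, a repeated factor may be taken to have coefficients in $\bC[c]$. It involves $c$, because the $A_j$ have no common zero. At the given point $\Phi$ keeps its degree $N$ in $c$, so the factor keeps its degree too and produces a repeated root. This proves the claim.

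Hence the resultant of the two partial derivatives of the binary form $\Phi$ is a non-zero polynomial in $c$, of degree at most $(2e-2)N$. Suppose $\Phi(\lambda)$ is non-zero and has no simple zero. Then its partial derivatives have a common factor of degree at least $e/2$. The Sylvester matrix has corank at least $e/2$ at $\lambda$, so the resultant vanishes there to order at least $e/2$. The number of such $\lambda$ is therefore at most $4N(e-1)/e$.
\end{proof}

\subsection{Construction of the boundary}

\begin{proof}[Proof of Theorem~\ref{theo:universal}]
Let $(X,H)$ be $(\bP^n,\cO(1))$ in the absolute case and $(\bP^n\times\bP^1,\cO(1,1))$ in the relative case. Put $h=\dim X\geq4v+1$ and $N=mh$. Let $\sigma$ be the canonical section of $\cO_V(D)$.

\smallskip\noindent
{\bf Step 1. The embedding.}
Choose a very ample divisor $A$ on $V$ such that $L=D+mA$ is very ample. In the relative case we also require $L-t^*\cO(1)$ to be very ample. Let $V'$ be the disjoint union of $v+1$ copies of $V$, indexed by $\nu=0,\ldots,v$.

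Since $n\geq2v+1$, a general choice of $n+1$ sections of a very ample line bundle on $V'$ embeds it in $\bP^n$. Apply this to $L$, or in the relative case to $L-t^*\cO(1)$ together with $t$. We obtain an embedding $V'\subset X$ with $H|_{V'}=L$, and hence the maps $\iota_\nu$.

Let $\cI$ be the ideal of $V'$. Choose $d\geq1$ such that, for all $j\geq md$, the sheaf $\cI(jH)$ is globally generated and $H^0(X,jH)\to H^0(V',jL)$ is surjective.

\smallskip\noindent
{\bf Step 2. Sections on $V$.}
For $0\leq\nu,i\leq v$ and $0\leq a\leq h$, choose general
\[
G_{\nu,i}\in H^0(V,A+dL),\qquad
\Psi_{\nu,a}(c)=\sum_{j=0}^hB_{\nu,a,j}c^j,\quad B_{\nu,a,j}\in H^0(V,dL).
\]
Consider the collection of all the $G_{\nu,i}$ and all the $\Psi_{\nu,a}(\lambda)$ with $\lambda\in\{1,\ldots,4N\}$. By the Vandermonde determinant, any $v+1$ members of this collection vary independently in base point free linear systems. Therefore
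\begin{equation}\label{eq:position}
\text{at most $v$ members of the collection vanish at any point of $V$.}
\end{equation}

\smallskip\noindent
{\bf Step 3. Sections on $X$.}
Choose general $F_i\in H^0(X,(md+1)H)$, and general polynomials $\Phi_a(c)$ of degree at most $N$ with coefficients in $H^0(X,mdH)$, subject to
\begin{equation}\label{eq:restriction}
\iota_\nu^*F_i=\sigma G_{\nu,i}^m,\qquad \iota_\nu^*\Phi_a(c)=\Psi_{\nu,a}(c)^m
\end{equation}
for all $\nu$. Let $\Delta$ be the sum of the zero divisors of the $F_i$ and of the $\Phi_a(\lambda)$, for $\lambda\in\{1,\ldots,4N\}$. By Vandermonde again, any $h+1$ of these sections vary independently. Each varies over a translate of $H^0(X,\cI(jH))$ with $j=md$ or $md+1$.

We check that $\Delta$ is SNC. On $X\setminus V'$ this follows from Bertini's theorem. Let $y\in V'$. The set of sections vanishing at $y$ is determined by \eqref{eq:restriction}, and by \eqref{eq:position} it has $k\leq(v+1)+v$ elements. Their differentials at $y$ vary independently over translates of the image of $\cI$ in $T^*_yX$, a space of dimension at least $h-v$. The choices for which they are linearly dependent have codimension at least
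\[
h-v-k+1\geq h-3v>v\geq\dim V' .
\]
So for a general choice they are independent at every $y\in V'$, and $\Delta$ is SNC.

Each of our divisors is smooth and ample, hence irreducible. In the relative case each dominates $\bP^1$, so $\Delta$ is flat. Since $4N>h$, the coefficients of each $\Phi_a$ have no common zero on $X$.

At a point $y\notin V'$, the $h+1$ polynomials $\Phi_a(c)$ take independent arbitrary values. The choices for which none of them has $N$ distinct roots have codimension $h+1>\dim X$. So for a general choice
\begin{equation}\label{eq:roots}
\text{at every $y\notin V'$, some $\Phi_a(c)$ has $N$ distinct roots.}
\end{equation}

\smallskip\noindent
{\bf Step 4. The Campana curves.}
Consider a Campana rational curve on $(X,\Delta_\epsilon)$. If it is not contained in $V'$, then by \eqref{eq:roots} the pullback of some $\Phi_a$ satisfies the hypotheses of Lemma~\ref{lemm:buchi}. But the pullbacks of all $4N$ sections $\Phi_a(\lambda)$ are non-zero and have no simple zeros. This is a contradiction.

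So the curve is $\iota_\nu\circ f$ for some $\nu$ and $f$. It is not contained in $\{F_0=0\}$, so $f(\bP^1)\not\subset D$. Given $p\in\bP^1$, by \eqref{eq:position} some $G_{\nu,i}$ is non-zero at $f(p)$. Then $\ord_pf^*D$ is the contact order with $\{F_i=0\}$ at $p$. This proves (1).

Conversely, let $f$ be Campana (resp.\ Darmon) for $D$, and pick a point of its image. By \eqref{eq:position} there is an index $\nu$ such that none of the $G_{\nu,i}$ and $\Psi_{\nu,a}(\lambda)$ vanishes there. By \eqref{eq:restriction}, every component of $\Delta$ pulls back under $\iota_\nu\circ f$ to a divisor of the form $f^*D+mR$ or $mR$, with $R$ effective. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{theo:sections}(2) and~\ref{theo:curves}(1)]
Take $r=11$, so that $4v+1=405$ by \eqref{eq:v}. Apply Theorem~\ref{theo:universal} to $(V_P,D_P)$, in its relative or its absolute form.

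If $P$ has an integer zero, Proposition~\ref{prop:kummer}(1) gives a Darmon section, respectively a Darmon rational curve, of the resulting orbifold. If the orbifold has any Campana rational curve, then Proposition~\ref{prop:kummer}(2) with $\Sigma'=\Sigma$ shows that $P$ has an integer zero. We conclude by Theorem~\ref{theo:dprm}.
\end{proof}

\section{Smooth boundaries}\label{sec:smooth}

We now replace the boundary of the previous section by a single hypersurface. Transcendental coefficients take over the role of Lemma~\ref{lemm:buchi}.

\subsection{Generic hypersurfaces with a prescribed restriction}

\begin{lemm}\label{lemm:generic}
Let $Q_1,\ldots,Q_s$ be forms of degree $d_0\geq2$ on $\bP^n$, and let $F_0$ be a form of degree $d>2(nd_0+1)$, all with coefficients in a subfield $K\subset\bC$. Let $R_1,\ldots,R_s$ be forms of degree $d-d_0$ whose coefficients are algebraically independent over $K$, and put
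\[
F=F_0+\sum_iR_iQ_i .
\]
If $\{F=0\}$ is smooth, then every rational curve which is Campana for it lies in $\{Q_1=\cdots=Q_s=0\}$.
\end{lemm}

\begin{proof}
Write the curve as $x=(x_0,\ldots,x_n)$, where the $x_j$ are binary forms of degree $e\geq1$ with no common zero. Suppose that $Q(x)\neq0$ for some $Q=Q_i$. Factor $F(x)=\prod_jl_j^{b_j}$ with pairwise non-proportional linear forms $l_j$, and put $\Pi=\prod_jl_j^{b_j-1}$. Since every $b_j\geq2$, we have $\deg\Pi\geq de/2$. We will construct a non-zero multiple of $\Pi$ of smaller degree.

Let $M$ be any complex form of degree $d-d_0$. By algebraic independence there is a $K$-derivation $\theta_M$ of $\bC$ which, acting on coefficients, sends $R_i$ to $M$ and kills the other $R_j$. Then $\theta_MF=MQ$. The Leibniz rule gives
\begin{equation}\label{eq:derivation}
M(x)Q(x)+\nabla F(x)\cdot\theta_Mx=\theta_M\bigl(F(x)\bigr)\equiv0\pmod\Pi .
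\end{equation}

Choose $p\in\bC^2$ such that $y=x(p)$ satisfies $Q(y)F(y)\neq0$. Let $\xi_1,\ldots,\xi_n$ be a basis of the kernel of $\nabla F(y)$. The form $\nabla F\cdot\xi_j$ has degree $d-1$ and vanishes at $y$. Hence
\[
\nabla F\cdot\xi_j=\sum_\alpha\mu_{j\alpha}M_{j\alpha},
\]
where the $\mu_{j\alpha}$ are forms of degree $d_0-1$ vanishing at $y$, and the $M_{j\alpha}$ have degree $d-d_0$. Define vectors of binary forms of degree $d_0e$ by
\[
\eta_j=Q(x)\,\xi_j+\sum_\alpha\mu_{j\alpha}(x)\,\theta_{M_{j\alpha}}x .
\]
By \eqref{eq:derivation} we have $\nabla F(x)\cdot\eta_j\equiv0\pmod\Pi$. Euler's identity gives $\nabla F(x)\cdot x\equiv0\pmod\Pi$.

Put $J=\det(x,\eta_1,\ldots,\eta_n)$. Multiplying by the adjugate matrix shows that $J\,\nabla F(x)\equiv0\pmod\Pi$. The entries of $\nabla F(x)$ have no common zero, by smoothness, so $\Pi$ divides $J$.

On the other hand $J(p)=Q(y)^n\det(y,\xi_1,\ldots,\xi_n)$. This is non-zero because $\nabla F(y)\cdot y=d\,F(y)\neq0$. Therefore $de/2\leq\deg J=(nd_0+1)e$, contrary to the assumption on $d$.
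\end{proof}

\subsection{The reduction}

\begin{proof}[Proof of Theorem~\ref{theo:curves}(2)]
Take $r=11$ and $v=101$. Write $(V,D)=(V_P,D_P)$, and let $\sigma$ be the canonical section of $\cO_V(D)$. As in Step~1 of the proof of Theorem~\ref{theo:universal}, embed $V$ in $\bP^n$ over $\bQ$ so that $\cO(1)$ restricts to $L=D+mA$, with $A$ very ample. Let $Q_1,\ldots,Q_s$ be forms over $\bQ$ of some degree $d_0\geq2$ which generate the ideal sheaf of $V$.

Choose $b\geq r$ so large that $d=mb+1$ exceeds $2(nd_0+1)$ and $H^0(\bP^n,\cO(d))\to H^0(V,dL)$ is surjective. Let $G\in H^0(V,A+bL)$ be a section whose coordinates in a $\bQ$-basis are distinct $a_i$. Let $K$ be the field they generate. Lift $\sigma G^m$ to a form $F_0$ of degree $d$ using a $\bQ$-linear splitting of the restriction map. Put
\[
F=F_0+\sum_iR_iQ_i,\qquad \Delta=\{F=0\},
\]
where the coefficients of the $R_i$ are further distinct $a_i$.

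The hypersurface $\Delta$ is smooth away from $V$ by Bertini's theorem. At a point of $V\cap\Delta$, as the $R_i$ vary, the differential of $F$ ranges over an affine space of dimension at least $n-v>\dim V$. So $\Delta$ is smooth along $V$ as well.

Suppose $P$ has an integer zero. The curve of Proposition~\ref{prop:kummer}(1) is defined over $\overline\bQ$, so $G$ does not vanish identically on it. Since $F|_V=\sigma G^m$, it is a Darmon curve on $(\bP^n,\Delta_\epsilon)$.

Conversely, let $f$ be a Campana rational curve on $(\bP^n,\Delta_\epsilon)$. By Lemma~\ref{lemm:generic} it lies in $V$, and it is not contained in $D$. By Proposition~\ref{prop:kummer}(3), its image is defined over an algebraically closed field $K'$ of transcendence degree at most $r$. The finitely many points of the image over $\Sigma$ are then also defined over $K'$.

We claim that $G$ vanishes at no more than $r$ of these points. Since $b\geq r$, any $r+1$ distinct points of $V$ impose independent conditions on $H^0(V,A+bL)$. If $G$ vanished at $r+1$ of them, its coordinates would satisfy $r+1$ independent linear equations over $K'$. The transcendence degree of $K$ would then be at most
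\[
h^0(V,A+bL)-(r+1)+r,
\]
contradicting the choice of $G$.

So there is a subset $\Sigma'\subset\Sigma$, omitting at most $r$ points, over which $f^*G$ has no zeros. Over $\Sigma'$ we have $f^*D=f^*\Delta$, and this divisor has no point of multiplicity $1$. By Proposition~\ref{prop:kummer}(2), $P$ has an integer zero.

Thus $P$ has an integer zero if and only if $(\bP^n,\Delta_\epsilon)$ has a Campana rational curve, if and only if it has a Darmon rational curve. Theorem~\ref{theo:dprm} completes the proof.
\end{proof}

\end{document}
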